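\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tc}{\tilde c}
\newcommand{\tJ}{\tilde J}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{bem}[defi]{Remark}
\newtheorem{bsp}[defi]{Example}
\theoremstyle{plain}
\newtheorem{satz}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title{Symmetry of entire solutions to nonlocal equations\\ with sublinear mass in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be the Laplacian, a fractional Laplacian, or any operator given by a nonintegrable, radially nonincreasing L\'evy kernel, and let $f$ be an arbitrary locally Lipschitz function. We show that a bounded nonnegative solution of
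\[
Iu=f(u)\qquad\text{in }\R^N
\]
is radially symmetric about a point whenever $\int_{B_R}u^2\,dx=o(R)$. If this bound is known only in one half space, then $u$ is either radially symmetric or strictly monotone in the normal direction. No sign, monotonicity or asymptotic condition is imposed on $f$, and $u$ is not assumed to tend to zero or to have finite energy. The rate $o(R)$ is optimal for every operator and in every dimension. The proof replaces moving planes by a balance of forces between the line segments that make up the superlevel sets of $u$. As an application, all positive decaying solutions of $Iu+\omega u=h(u)$ are radial for every frequency $\omega$ with at most one exception.
\end{abstract}

\section{Introduction}

This paper is concerned with bounded nonnegative solutions of
\[
(R)\qquad (-\Delta)^su=f(u)\quad\text{in }\R^N,
\]
where $N\ge1$ and $s\in(0,1]$, and of its analogues for more general operators. The only assumption on the nonlinearity is
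\begin{enumerate}
\item[(F1)] $f:[0,\infty)\to\R$ is locally Lipschitz continuous.
\end{enumerate}
A function $u\in L^\infty(\R^N)$, $u\ge0$, is called a \emph{solution} of $(R)$ if
\[
\int_{\R^N}u\,(-\Delta)^s\varphi\,dx=\int_{\R^N}f(u)\varphi\,dx\qquad\text{for all }\varphi\in C^\infty_c(\R^N).
\]
Every solution has a continuous representative (see Section \ref{setup}), and we always work with it.

The radial symmetry of solutions of $(R)$ has been studied since the work of Gidas, Ni and Nirenberg \cite{GNN}, mostly by the moving plane method. This method needs a maximum principle near infinity, and so it needs information on $f$ near $0$. One assumes either that $f$ is nonincreasing there \cite{LN,FMR}, or that $f$ behaves like a power and $u$ decays at a matching rate \cite{Z,AB}. For $s<1$ we refer to \cite{CLO,FQT,FW}. Our first result shows that no information on $f$ is needed if the $L^2$ mass of $u$ grows sublinearly.

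\begin{satz}\label{result1}
Assume (F1), and let $u\not\equiv0$ be a solution of $(R)$ with
\begin{equation}\label{rellich}
\lim_{R\to\infty}\frac1R\int_{B_R}u^2\,dx=0 .
\end{equation}
Then $u$ is positive, and it is radially symmetric and strictly decreasing about some point of $\R^N$.
\end{satz}

Condition \eqref{rellich} is the one in Rellich's uniqueness theorem for the Helmholtz equation \cite{R}. It holds if $u(x)=o(|x|^{-(N-1)/2})$, and also if $u\in L^p(\R^N)$ for some $p<\infty$ with $(N-1)p\le 2N$.

Homogeneity of the operator plays no role in the proof. Extending the class considered by Jarohs \cite{J}, we treat the operators
\begin{equation}\label{defiop}
[I\varphi](x)=-a\Delta\varphi(x)+P.V.\int_{\R^N}(\varphi(x)-\varphi(y))\,k(|x-y|)\,dy ,
\end{equation}
under the assumption
\begin{enumerate}
\item[(k)] $a\ge0$, the function $k:(0,\infty)\to[0,\infty)$ is nonincreasing, $\int_0^\infty\min\{1,r^2\}k(r)r^{N-1}dr<\infty$, and $a>0$ or $\int_0^\infty k(r)r^{N-1}dr=\infty$.
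\end{enumerate}
Then $I\varphi\in L^1(\R^N)$ for $\varphi\in C_c^\infty(\R^N)$. Solutions of
\[
(R')\qquad Iu=f(u)\quad\text{in }\R^N
\]
are defined as for $(R)$. In particular they are bounded and nonnegative.

\begin{bsp}
Assumption (k) covers $(-\Delta)^s$ for $s\in(0,1]$, the mixed operators $-\Delta+(-\Delta)^s$, the relativistic operators $(\mathrm{id}-\Delta)^s-\mathrm{id}$, and operators of order zero such as the one with $a=0$ and $k(r)=r^{-N}1_{(0,1)}(r)$.
\end{bsp}

The growth condition is in fact needed on only one side of a hyperplane. We consider the following property.
\begin{enumerate}
\item[(U)] There are $e\in S^{N-1}$ and $\lambda\in\R$ such that $H=\{x\in\R^N: x\cdot e>\lambda\}$ satisfies
\[
\lim_{R\to\infty}\frac1R\int_{B_R\cap H}u^2\,dx=0 .
\]
\end{enumerate}
Our main result is the following.

\begin{satz}\label{result2}
Assume (k) and (F1), and let $u\not\equiv0$ be a solution of $(R')$ satisfying (U). Then $u>0$, and one of the following alternatives holds.
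\begin{enumerate}
\item[(a)] $u$ is radially symmetric and strictly decreasing about some point of $\R^N$.
\item[(b)] $u$ is strictly decreasing in the direction $e$.
\end{enumerate}
If $u$ satisfies \eqref{rellich}, then (a) holds.
\end{satz}

Theorem \ref{result1} is a special case. If $u$ has a local maximum, then (b) is excluded. So a nonradial solution with a local maximum violates (U) in \emph{every} half space. For instance, it cannot be concentrated along a single ray. This is an analogue of Meeks' theorem \cite{M} that a properly embedded surface of finite topology and nonzero constant mean curvature cannot have exactly one end.

On the line, (U) follows from a limit at one end. We obtain for all operators satisfying (k) the statement which for $-u''=f(u)$ is read off from the phase plane.

\begin{cor}\label{line}
Let $N=1$ and assume (k) and (F1). A solution $u\not\equiv0$ of $(R')$ with $u(x)\to0$ as $x\to+\infty$ is either strictly decreasing on $\R$, or even about a point $x_0$ and strictly decreasing on $(x_0,\infty)$.
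\end{cor}

The growth rate in Theorem \ref{result2} cannot be improved for any operator.

\begin{prop}\label{sharp}
For every $N\ge1$ and every $I$ satisfying (k), there are a Lipschitz function $f$ and a positive solution $u$ of $(R')$ with $\int_{B_R}u^2\,dx=O(R)$ for which neither (a) nor (b) holds, whatever the direction $e$.
\end{prop}

As an application we consider solutions that tend to zero at no prescribed rate. If $f(0)=0$, we put
\[
F(t)=\int_0^tf(\tau)\,d\tau\qquad\text{and}\qquad \ell(f)=\limsup_{t\to0^+}\frac{2F(t)}{t^2}\in\R .
\]

\begin{satz}\label{result3}
Assume (k) and (F1), and let $u\not\equiv0$ be a solution of $(R')$ with $u(x)\to0$ as $|x|\to\infty$. Then $f(0)=0$ and $\ell(f)\le0$. If $\ell(f)<0$, then $u\in L^1(\R^N)$ and alternative (a) holds.
\end{satz}

Here $f$ may change sign infinitely often near $0$. If $h$ is locally Lipschitz with $h(0)=0$, it follows that $Iu+\omega u=h(u)$ has no positive decaying solution for $\omega<\ell(h)$, and only radial ones for $\omega>\ell(h)$.

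\begin{bem}
Two questions are not settled here. The first concerns decaying solutions that violate (U), which by Theorem \ref{result3} can exist only if $\ell(f)=0$. We say nothing about them, and the solutions in Proposition \ref{sharp} do not tend to zero. The second is whether alternative (b) can occur when $N\ge2$. For $N=1$ it does, as the layer solutions of bistable equations show.
\end{bem}

For general kernels, the closest earlier result is \cite[Theorem 1.10]{J}. It concerns $a=0$ and kernels that are strictly decreasing near $0$. It assumes that $u\in L^2(\R^N)$ has finite energy and tends to zero, and that $f(t)\le0$ for small $t\geq 0$. Theorem \ref{result2} removes the conditions on $f$, on the energy and on the limit, and it replaces $u\in L^2(\R^N)$ by (U). For the Laplacian and solutions of finite energy, conditions on $f$ near $0$ can be avoided by Brock's continuous Steiner symmetrization \cite{B}. To our knowledge, Theorems \ref{result1} and \ref{result2} are new also for the Laplacian.

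Our proof belongs to the same circle of ideas as \cite{B}. We cut the superlevel sets of $u$ into parallel segments, and we use that two such segments attract each other under a radially decreasing kernel. This fact is the basis of the symmetry theorem of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} for aggregation-diffusion equilibria of finite mass. Delgadino and Vaughan \cite{DV} applied it to fractional seminorms. In a weighted form, and combined with a virial identity, it also enters the recent proofs of the Lane--Emden conjecture \cite{O} and of its fractional versions \cite{MW,LLZ}. What we add is a localization of the resulting balance of forces. All segments to the right of a hyperplane are pulled to the left, so the pull has to be compensated at infinity. We bound the compensating force at distance $R$ in terms of $R^{-1}\int_{B_R\cap H}u^2\,dx$. The argument needs neither a deformation of $u$ nor a finite energy, and it uses no pointwise estimate for the kernel.

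In Section \ref{setup} we pass to an integral equation and prove a Lipschitz bound and a Harnack inequality. The balance of forces is set up in Section \ref{balance}. Theorem \ref{result2} is proved in Section \ref{mr} and Theorem \ref{result3} in Section \ref{decay}. Section \ref{optimal} contains the examples for Proposition \ref{sharp}.

\section{Preliminaries}\label{setup}

We write $B_r$ for the open ball of radius $r$ about $0$, $|A|$ for the Lebesgue measure of $A$, $1_A$ for its characteristic function, and $t^+=\max\{t,0\}$. Points are written as $x=(x_1,x')\in\R\times\R^{N-1}$. For $N=1$ the variable $x'$ and all integrations in it are to be omitted. We assume (k) and (F1) throughout, and we denote the symbol of $I$ by
\[
\psi(\xi)=a|\xi|^2+\int_{\R^N}(1-\cos(\xi\cdot z))\,k(|z|)\,dz .
\]
We will use repeatedly that a convolution of nonnegative, radially nonincreasing functions is radially nonincreasing.

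\begin{lemma}\label{resolvent}
For every $\Lambda>0$ there is a strictly decreasing function $\gamma:(0,\infty)\to(0,\infty)$ such that $G(x)=\gamma(|x|)$ has the following properties.
\begin{enumerate}
\item[(i)] $\int_{\R^N}G\,dx=1/\Lambda$, and $G=\int_0^\infty1_{B_r}\,d\nu(r)$ for a measure $\nu$ on $(0,\infty)$ with $\int_0^\infty r^Nd\nu(r)<\infty$.
\item[(ii)] For $v,h\in L^\infty(\R^N)$, the equation $Iv+\Lambda v=h$ holds in the sense of distributions if and only if $v=G*h$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_t$ be the probability measure with Fourier transform $e^{-t\psi}$. Since $k$ is nonincreasing, a theorem of Watanabe \cite{W} states that $P_t$ is the sum of a point mass at $0$ and a radially nonincreasing density. By the last condition in (k), $P_t$ has no atoms \cite[Theorem 27.4]{S}. Hence $G=G_\Lambda=\int_0^\infty e^{-\Lambda t}P_t\,dt$ is a radially nonincreasing function with Fourier transform $1/(\psi+\Lambda)$. We choose its profile $\gamma$ right continuous and put $\nu=-d\gamma$. This gives (i).

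To see that $\gamma$ is strictly decreasing, fix $r>0$. Comparing Fourier transforms, we have $G_\Lambda=\sum_{j\ge1}G_{\Lambda+1}^{*j}$, and every term is radially nonincreasing. For large $j$ the function $Q=G_{\Lambda+1}^{*j}$ is positive on $B_{2r}$. Thus $Q=\int1_{B_s}\,d\nu_Q(s)$, where the support of $\nu_Q$ contains a point $s_0>r$. The function $1_{B_s}*1_{B_{s'}}$ is strictly decreasing in $|x|$ on $(|s-s'|,s+s')$, and this interval contains $(r/2,r)$ for $s,s'$ near $s_0$. So $Q*Q$, and with it $G$, is strictly decreasing in $|x|$ on $(r/2,r)$. As $r$ was arbitrary, $\gamma$ is strictly decreasing and positive.

The identity $G*(I\varphi+\Lambda\varphi)=\varphi$ holds for $\varphi\in C_c^\infty(\R^N)$ by the Fourier transform. By Fubini's theorem this gives the ``if'' part of (ii). By cutoff and dominated convergence, the identity extends to smooth $\varphi$ that are bounded together with all their derivatives. Applying it to mollifications of $v$ gives the ``only if'' part.
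\end{proof}

Now let $u$ be a solution of $(R')$. Put $M=\|u\|_\infty$, let $L_0$ be a Lipschitz constant of $f$ on $[0,M]$, and fix any $\Lambda\ge L_0+1$. We set
\[
g(t)=f(t)+\Lambda t\qquad\text{and}\qquad L=\Lambda+L_0,
\]
so that $1\le g'\le L$ a.e.\ on $[0,M]$. By Lemma \ref{resolvent} the solution has a uniformly continuous representative, and
\begin{equation}\label{integral}
u=G*g(u)\qquad\text{everywhere in }\R^N.
\end{equation}

\begin{lemma}\label{regularity}
\begin{enumerate}
\item[(i)] $u$ is Lipschitz continuous on $\R^N$.
\item[(ii)] If $u$ satisfies (U) or tends to zero at infinity, then $f(0)=0$.
\item[(iii)] If $f(0)=0$, then there is $C>0$ such that $u(y)\le Cu(x)$ whenever $|x-y|\le1$. In particular, $u\equiv0$ or $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge\gamma(1)$ we split $G=G^\sharp+G^\flat$, where $G^\sharp=(G-n)^+$ and $G^\flat=\min\{G,n\}$. Then $G^\sharp$ vanishes outside $B_1$, and $\|G^\sharp\|_1\to0$ as $n\to\infty$.

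(i) We have $G^\flat=\int1_{B_r}\,d\nu^\flat(r)$, where $\nu^\flat$ is finite and $\int r^Nd\nu^\flat<\infty$. Thus $\int r^{N-1}d\nu^\flat<\infty$, which gives $\|G^\flat(\cdot+z)-G^\flat\|_1\le C_n|z|$. By \eqref{integral},
\[
\|u(\cdot+z)-u\|_\infty\le L\|G^\sharp\|_1\|u(\cdot+z)-u\|_\infty+C_n|z|\,\|g(u)\|_\infty .
\]
For large $n$ the first term on the right can be absorbed.

(ii) For fixed $j$ and large $R$, the set $B_R\cap H$ contains at least $c_jR$ disjoint balls of radius $j$, with $c_j>0$. So under either assumption there are points $x_j$ with $\int_{B_j}u(x_j+x)^2dx\to0$. Passing to the limit in the equation for $u(x_j+\cdot)$ gives $f(0)=0$.

(iii) Now $t\le g(t)\le Lt$, and hence $G*u\le u\le L\,G*u$. Put $\Gamma=\min\{G,\gamma(1)\}$ and $v=\Gamma*u$, so that $v\le u$. We claim that there is $C_0\ge1$ with
\begin{equation}\label{shift}
\Gamma(z+\zeta)\le C_0\,(\Gamma*G)(z)\qquad\text{for }z\in\R^N,\ |\zeta|\le1 .
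\end{equation}
If $|z|\ge3/2$, then every $y$ in the ball of radius $1/2$ about $3z/(2|z|)$ satisfies $|y|\le2$ and $|z-y|\le|z|-1\le|z+\zeta|$. Therefore $(\Gamma*G)(z)\ge\gamma(2)|B_{1/2}|\,\Gamma(z+\zeta)$. If $|z|<3/2$, then $(\Gamma*G)(z)\ge\gamma(3)|B_1|\sup\Gamma$. This proves \eqref{shift}. Together with $G*u\le u$ it yields
\begin{equation}\label{harnackv}
v(x+\zeta)\le C_0\,v(x)\qquad\text{for }x\in\R^N,\ |\zeta|\le1 .
\end{equation}
Choose $n$ such that $LC_0\|G^\sharp\|_1\le1/2$. Since $G^\flat\le n\Gamma/\gamma(1)$, we have $u\le LG^\sharp*u+C_1v$ with $C_1=Ln/\gamma(1)$. Moreover $LG^\sharp*v\le v/2$ by \eqref{harnackv}. Iterating $j$ times gives $u\le2^{-j}M+2C_1v$, so $u\le2C_1v$. The claim follows from \eqref{harnackv} and $v\le u$.
\end{proof}

\section{A balance of forces associated with a direction}\label{balance}

In this section $u\not\equiv0$ is a solution of $(R')$ and $f(0)=0$, so that $g(0)=0$. We work with the direction $e_1$.

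\begin{defi}
A \emph{chord} is a triple $c=(t,x',J)$, where $t\in(0,M)$, $x'\in\R^{N-1}$, and $J=(\alpha,\beta)$ is a connected component of the open set $\{x_1\in\R: u(x_1,x')>t\}$. It is called \emph{bounded} if $J$ is bounded. If $\beta<\infty$, its \emph{midpoint} is $m=(\alpha+\beta)/2\in[-\infty,\infty)$. On the set of chords we define a measure $\mu$ by
\[
\int\Psi\,d\mu=\int_0^M\int_{\R^{N-1}}\sum_J\Psi(t,x',J)\,dx'\,g'(t)\,dt .
\]
\end{defi}

To fix the measurable structure, enumerate $\mathbb Q$ and label each component by the first rational number it contains. This identifies the set of chords with a Borel subset of $(0,M)\times\R^{N-1}\times\mathbb Q$. The endpoints $\alpha,\beta$ are Borel functions on it, and $\mu$ is $\sigma$-finite and nonzero. A second chord will be denoted by $\tc=(\tilde t,y',\tJ)$, with endpoints $\tilde\alpha,\tilde\beta$ and midpoint $\tilde m$.

For a measurable set $\cA$ of chords we put
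\[
\rho_\cA(x)=\int_0^M\sum_{J:\ (t,x',J)\in\cA}1_J(x_1)\,g'(t)\,dt .
\]
Then $0\le\rho_\cA\le g(u)\le Lu$, and $\rho_\cA=g(u)$ if $\cA$ is the set of all chords. For measurable $\varphi\ge0$, Tonelli's theorem gives
\begin{equation}\label{layer}
\int_\cA\int_J\varphi(x_1,x')\,dx_1\,d\mu(c)=\int_{\R^N}\rho_\cA\,\varphi\,dx .
\end{equation}

\begin{lemma}\label{finite}
For every $R>0$, the set of chords with $J\subset(-R,R)$ and $|x'|<R$ has finite measure.
\end{lemma}

\begin{proof}
For fixed $t$ and $x'$, the number of these chords is at most the number of points $x_1\in[-R,R]$ with $u(x_1,x')=t$. By Banach's indicatrix formula, the integral of the latter number in $t$ equals the variation of $u(\cdot,x')$ on $[-R,R]$. This is bounded uniformly in $x'$ by Lemma \ref{regularity}(i).
\end{proof}

Let $c$ be a bounded chord and let $\tc$ be any chord. If $N\ge2$ we assume $y'\ne x'$, which excludes only a null set. The function $K(z)=G(z,y'-x')$ is even, integrable on $\R$, and strictly decreasing in $|z|$. We define the \emph{force} exerted on $c$ by $\tc$ as
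\[
\Phi(c,\tc)=\int_{\tJ}\bigl[K(y_1-\beta)-K(y_1-\alpha)\bigr]\,dy_1 .
\]

\begin{lemma}\label{force}
Let $c$ be a bounded chord.
\begin{enumerate}
\item[(i)] $\int|\Phi(c,\tc)|\,d\mu(\tc)\le2t$ and $\int\Phi(c,\tc)\,d\mu(\tc)=0$.
\item[(ii)] If $\tc$ is bounded, then $\Phi(\tc,c)=-\Phi(c,\tc)$.
\item[(iii)] If $\tilde\beta<\infty$ and $\tilde m<m$, then $\Phi(c,\tc)<0$.
\item[(iv)] Put $z'=y'-x'$ and $h_r(z')=\sqrt{r^2-|z'|^2}$. Then
\[
\Phi(c,\tc)^+\le\int_{\{r>|z'|\}}\bigl|J\cap(\tJ-h_r(z'))\bigr|\,d\nu(r).
\]
The integrand vanishes if $r$ is smaller than the distance $D(c,\tc)$ between the segments $J\times\{x'\}$ and $\tJ\times\{y'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{layer} and \eqref{integral},
\[
\iint_{\tJ}K(y_1-\beta)\,dy_1\,d\mu(\tc)=[G*g(u)](\beta,x')=u(\beta,x')=t ,
\]
and the same holds with $\alpha$ in place of $\beta$.

(ii) If $\kappa$ is the odd primitive of $K$, then
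\[
\Phi(c,\tc)=\kappa(\tilde\beta-\beta)-\kappa(\tilde\alpha-\beta)-\kappa(\tilde\beta-\alpha)+\kappa(\tilde\alpha-\alpha).
\]
This expression changes sign when the two chords are exchanged.

(iii) The integrand in the definition of $\Phi$ is odd about $m$, and it is negative for $y_1<m$. Its integral over $\tJ\cap(2m-\tJ)$ therefore vanishes. Since $\tilde m<m$, the remaining part of $\tJ$ is, up to an endpoint, the nonempty interval $(\tilde\alpha,\min\{\tilde\beta,2m-\tilde\beta\})$. This interval lies to the left of $m$.

(iv) Write $h=h_r(z')$. By Lemma \ref{resolvent}(i) we have $K=\int_{\{r>|z'|\}}1_{(-h,h)}\,d\nu(r)$. Moreover
\[
1_{(\beta-h,\beta+h)}-1_{(\alpha-h,\alpha+h)}=1_{J+h}-1_{J-h}\le1_{J+h}\qquad\text{a.e.}
\]
This gives the inequality. If $J\cap(\tJ-h)\ne\emptyset$, then the two segments contain points at distance $r$, so $D(c,\tc)\le r$.
\end{proof}

Part (i) is the only place in this section where we use that a chord has the same value of $u$ at both ends. It says that every bounded chord is in equilibrium.

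\section{Symmetry under a growth condition in a half space}\label{mr}

The main step is the following statement for a single direction.

\begin{prop}\label{onedirection}
Let $u\not\equiv0$ be a solution of $(R')$ satisfying (U) with $e=e_1$. Then either $u$ is nonincreasing in $x_1$, or there is $m_0\in\R$ such that $u$ is symmetric with respect to $\{x_1=m_0\}$ and nonincreasing in $x_1$ for $x_1>m_0$.
\end{prop}

\begin{proof}
By Lemma \ref{regularity} we have $f(0)=0$, and $u(x)\le C^ju(x+je_1)$ for every $j\in\mathbb N$. Hence (U) holds for \emph{every} half space $\{x_1>\lambda\}$.

Next, $\mu$-almost every chord has $\beta<\infty$. Otherwise there would be $t_0,A>0$ and a bounded set $S\subset\R^{N-1}$ of positive measure with $u>t_0$ on $(A,\infty)\times S$, in contradiction to (U). We discard the chords with $\beta=\infty$.

For $\lambda\in\R$ let $\cR$ be the set of chords with $m>\lambda$, and let $\cL$ be the set of chords with $m\le\lambda$. All chords in $\cR$ are bounded. In Steps 1 to 3 we prove that
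\begin{equation}\label{claim}
\mu(\cR)=0\qquad\text{or}\qquad\mu(\cL)=0 .
\end{equation}
After a translation we may assume $\lambda=0$. Put $H=\{x_1>0\}$ and
\[
\epsilon(R)=\sup_{S\ge R}\frac1S\int_{B_S\cap H}u^2\,dx ,
\]
so that $\epsilon(R)\to0$ as $R\to\infty$. If a chord in $\cR$ contains a point $x_1<0$, then it also contains $-x_1$. Hence $\rho_\cR(x)\le Lu(|x_1|,x')$, and therefore
\begin{equation}\label{rhobound}
\int_{B_S}\rho_\cR^2\,dx\le2L^2\,\epsilon(R)\,S\qquad\text{for }S\ge R .
\end{equation}

\medskip
\noindent\textbf{Step 1: The balance of forces.}
For $R_1,R_2>0$ let
\[
\cA=\cA(R_1,R_2)=\{c\in\cR:\ \beta<R_1,\ |x'|<R_2\},
\]
and abbreviate $\cA_R=\cA(R,R)$. Chords in $\cA$ satisfy $J\subset(-R_1,R_1)$, so $\mu(\cA)<\infty$ by Lemma \ref{finite}. By Lemma \ref{force}(i), the function $\Phi$ is integrable over the pairs $(c,\tc)$ with $c\in\cA$, and its integral is zero. By Lemma \ref{force}(ii), the pairs in $\cA\times\cA$ contribute zero. By Lemma \ref{force}(iii), we have $\Phi<0$ on $\cA\times\cL$. Consequently
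\[
\int_\cA\int_\cL|\Phi|\,d\mu(\tc)\,d\mu(c)=\int_\cA\int_{\cR\setminus\cA}\Phi\,d\mu(\tc)\,d\mu(c)\le\int_\cA\int_{\cR\setminus\cA}\Phi^+\,d\mu(\tc)\,d\mu(c).
\]
We average this inequality over $(R_1,R_2)\in(R,2R)^2$ and obtain
\begin{equation}\label{averaged}
T(R):=\int_{\cA_R}\int_\cL|\Phi|\,d\mu(\tc)\,d\mu(c)\le\int_{\cA_{2R}}\int_\cR w\,\Phi^+\,d\mu(\tc)\,d\mu(c).
\end{equation}
Here $w(c,\tc)$ is the proportion of the square $(R,2R)^2$ on which $c\in\cA$ and $\tc\notin\cA$.

\medskip
\noindent\textbf{Step 2: A bound for the weight.}
Let $c\in\cA_{2R}$, $\tc\in\cR$ and $D=D(c,\tc)$. We claim that
\begin{equation}\label{weight}
w(c,\tc)\le\min\Bigl\{1,\frac{2D}R\Bigr\}+\frac2R\,\bigl|\tJ\cap(0,4R)\bigr|\,1_{\{|y'|<3R\}} .
\end{equation}
This is clear if $D\ge R$, so let $D<R$. If $c\in\cA$ and $\tc\notin\cA$, then $\beta<R_1\le\tilde\beta$ or $|x'|<R_2\le|y'|$. Since $(\tilde\beta-\beta)^+\le|\tJ|+D$ and $|x'-y'|\le D$, this gives
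\[
w(c,\tc)\le\min\Bigl\{1,\frac{|\tJ|+2D}R\Bigr\}\le\min\Bigl\{1,\frac{2D}R\Bigr\}+\frac{\min\{|\tJ|,R\}}R .
\]
From $D<R$ we get $|y'|<3R$ and $\tilde\alpha<3R$. If $\tilde\beta\le4R$, then $\tJ\cap(0,4R)$ contains the right half of $\tJ$, because $\tilde m>0$. If $\tilde\beta>4R$, then it contains $(3R,4R)$. In both cases $\min\{|\tJ|,R\}\le2|\tJ\cap(0,4R)|$, and \eqref{weight} follows.

\medskip
\noindent\textbf{Step 3: The force at infinity vanishes.}
Insert \eqref{weight} into \eqref{averaged}, and denote the two resulting terms by $T_1$ and $T_2$.

In $T_2$ we integrate in $c$ first. Lemma \ref{force}(i) and (ii) give $\int_{\cA_{2R}}|\Phi(c,\tc)|\,d\mu(c)\le2\tilde t$. Since $\tilde t<u$ on $\tJ\times\{y'\}$, it follows from \eqref{layer} that
\[
T_2\le\frac4R\int_{(0,4R)\times\{|y'|<3R\}}u\,\rho_\cR\,dy\le\frac{4L}R\int_{B_{5R}\cap H}u^2\,dy\le20L\,\epsilon(R).
\]

For $T_1$ we use Lemma \ref{force}(iv) and Tonelli's theorem. With $z=(h_r(z'),z')$ we find
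\[
T_1\le\int_0^\infty\min\Bigl\{1,\frac{2r}R\Bigr\}\int_{\{|z'|<r\}}\int_{\R^N}\rho_{\cA_{2R}}(x)\,\rho_\cR(x+z)\,dx\,dz'\,d\nu(r).
\]
We have $|z|=r$ and $\rho_{\cA_{2R}}\le\rho_\cR1_{B_{3R}}$. By the Cauchy--Schwarz inequality and \eqref{rhobound}, the innermost integral is at most $2L^2\epsilon(R)\sqrt{3R(3R+r)}$. Distinguishing $r\le R$ and $r>R$, one checks that
\[
\min\Bigl\{1,\frac{2r}R\Bigr\}\sqrt{3R(3R+r)}\le7r .
\]
The integration in $z'$ contributes a factor $C_Nr^{N-1}$. Hence
\[
T_1\le14\,C_NL^2\,\epsilon(R)\int_0^\infty r^Nd\nu(r),
\]
and the last integral is finite by Lemma \ref{resolvent}(i).

Thus $T(R)\to0$ as $R\to\infty$. On the other hand, $T(R)$ increases to $\int_\cR\int_\cL|\Phi|\,d\mu\,d\mu$. Since $|\Phi|>0$ a.e.\ on $\cR\times\cL$, this proves \eqref{claim}.

\medskip
\noindent\textbf{Step 4: Conclusion.}
Since \eqref{claim} holds for every $\lambda$ and $\mu\ne0$, almost all chords have the same midpoint $m_0\in[-\infty,\infty)$. Different components of an open subset of $\R$ have different midpoints. Recalling that $g'\ge1$, we see that for a.e.\ $(t,x')$ the set $\{x_1: u(x_1,x')>t\}$ is either empty or a single interval with midpoint $m_0$. By $u=\int_0^M1_{\{u>t\}}\,dt$ and continuity, we obtain the first alternative if $m_0=-\infty$ and the second one if $m_0\in\R$.
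\end{proof}

\begin{proof}[Proof of Theorem \ref{result2}]
By Lemma \ref{regularity} we have $u>0$. After a rotation we may assume $e=e_1$, and we apply Proposition \ref{onedirection}.

Suppose first that $u$ is nonincreasing in $x_1$. For $\tau>0$ the function $g(u)-g(u(\cdot+\tau e_1))$ is nonnegative. It does not vanish identically, since a positive continuous function that is periodic in $x_1$ violates (U). By \eqref{integral} and $G>0$ we get $u>u(\cdot+\tau e_1)$, so (b) holds. In this case $u$ is bounded below by a positive constant on a half cylinder, so \eqref{rellich} fails.

Suppose now that $u$ is symmetric with respect to $\{x_1=m_0\}$. As noted in the proof of Proposition \ref{onedirection}, (U) holds for $\{x_1>m_0\}$. By reflection, $u$ satisfies \eqref{rellich}. Hence $u$ is neither monotone nor periodic in any direction. In particular, it is not symmetric with respect to two different parallel hyperplanes.

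Proposition \ref{onedirection} now applies to every $\theta\in S^{N-1}$. It yields a unique hyperplane of symmetry $T_\theta$ perpendicular to $\theta$, and $u$ is nonincreasing as one moves away from $T_\theta$ along $\pm\theta$. Translate so that $T_{e_1},\dots,T_{e_N}$ meet at $0$. Then $u(-x)=u(x)$, so $-T_\theta$ is also a hyperplane of symmetry. By uniqueness, $0\in T_\theta$ for all $\theta$. Thus $u$ is radially symmetric and radially nonincreasing.

Finally let $0\le r_1<r_2$, and let $\sigma$ be the reflection that exchanges $r_1e_1$ and $r_2e_1$. With $\Sigma=\{2y_1<r_1+r_2\}$, equation \eqref{integral} gives
\[
u(r_1e_1)-u(r_2e_1)=\int_\Sigma\bigl[G(r_1e_1-y)-G(r_2e_1-y)\bigr]\bigl[g(u(y))-g(u(\sigma y))\bigr]\,dy .
\]
The first factor is positive. The second one is nonnegative, and it does not vanish identically because $\partial\Sigma\ne T_{e_1}$. Hence (a) holds.
\end{proof}

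Theorem \ref{result1} and Corollary \ref{line} follow at once.

\section{Symmetry of decaying solutions}\label{decay}

For Theorem \ref{result3} we compare $u$ with its two radial envelopes. We keep the notation of Section \ref{setup} and put
\[
A(r,s)=(G*1_{B_s})(re_1)=\int_{\{|re_1+z|<s\}}G(z)\,dz\qquad\text{for }r,s>0 .
\]
This function is nonincreasing in $r$.

\begin{lemma}\label{balls}
There is a function $\delta$ with $\delta(R)\to0$ as $R\to\infty$ such that
\[
\frac1\Lambda-\delta(R)\le A(r,s)+A(s,r)\le\frac1\Lambda\qquad\text{for all }r,s\ge R .
\]
\end{lemma}

\begin{proof}
We have $A(r,s)\le\int_{\{z_1<s-r\}}G\,dz$ and, since $G$ is even, $A(s,r)\le\int_{\{z_1>s-r\}}G\,dz$. This gives the upper bound.

For the lower bound let $R\ge16$ and $|z|<R^{1/4}$. Then $|re_1+z|\le r+z_1+R^{-1/2}$ for $r\ge R$. Using this for both terms, we see that the claim holds with
\[
\delta(R)=\int_{\{|z|\ge R^{1/4}\}}G\,dz+\sup_{\tau\in\R}\int_{\{|z_1-\tau|\le R^{-1/2}\}}G\,dz .
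\]
This tends to zero because $G\in L^1(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result3}]
By Lemma \ref{regularity} we have $f(0)=0$ and $u>0$. Let $V:[0,\infty)\to(0,M]$ be any continuous nonincreasing function that tends to $0$, and let $\pi=-d(g\circ V)$. Then $\pi((R,\infty))=g(V(R))$ and
\[
[G*g(V(|\cdot|))](x)=\int_0^\infty A(|x|,s)\,d\pi(s),
\]
which is nonincreasing in $|x|$. With $b=V(R)$, a change of variables and an integration by parts give
\begin{equation}\label{hamilton}
\int_R^\infty V\,d\pi-\frac{g(b)^2}{2\Lambda}=\int_0^btg'(t)\,dt-\frac{g(b)^2}{2\Lambda}=-F(b)-\frac{f(b)^2}{2\Lambda}.
\end{equation}

\medskip
\noindent\textbf{Step 1: $\ell(f)\le0$.}
Take $V(r)=\min_{|x|\le r}u(x)$. Since $V(|y|)\le u(y)$, equation \eqref{integral} yields $V(r)\ge\int_0^\infty A(r,s)\,d\pi(s)$. We integrate over $r>R$ with respect to $\pi$, drop the part $s\le R$, and symmetrize in $r$ and $s$. By Lemma \ref{balls},
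\[
\int_R^\infty V\,d\pi\ge\frac12\Bigl(\frac1\Lambda-\delta(R)\Bigr)g(b)^2 .
\]
By \eqref{hamilton} this implies $2F(b)\le L^2\delta(R)\,b^2$. Every small $b>0$ is of the form $V(R)$, and $R\to\infty$ as $b\to0$. Hence $\ell(f)\le0$.

\medskip
\noindent\textbf{Step 2: If $\ell(f)<0$, then $u\in L^1(\R^N)$.}
There is $c_0>0$ with $F(b)\le-2c_0b^2$ for small $b$. We choose $\Lambda$ so large that also $L_0^2\le2c_0\Lambda$. Then the right hand side of \eqref{hamilton} is at least $c_0b^2$ for small $b$.

Take $V(r)=\sup_{|x|\ge r}u(x)$. Now $u(y)\le V(|y|)$, and \eqref{integral} yields $V(r)\le\int_0^\infty A(r,s)\,d\pi(s)$. We integrate over $r>R$ with respect to $\pi$. For $s>R$ we use Lemma \ref{balls}, and for $s\le R$ we use $A(r,s)\le A(R,s)$. This gives
\[
\int_R^\infty V\,d\pi\le\frac{g(b)^2}{2\Lambda}+g(b)\int_0^RA(R,s)\,d\pi(s).
\]
By \eqref{hamilton} and $g(b)\le Lb$, there is $R_0$ such that
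\[
g(V(R))\le\frac{L^2}{c_0}\int_0^RA(R,s)\,d\pi(s)\qquad\text{for }R\ge R_0 .
\]
Put $R=|x|$ and integrate over $B_S\setminus B_{R_0}$. With a constant $C$ independent of $S$, we obtain
\begin{equation}\label{absorb}
\int_{B_S}g(V(|x|))\,dx\le C+\frac{L^2}{c_0}\int_0^SP(s)\,d\pi(s),
\end{equation}
where
\[
P(s)=\int_{\{|x|>s\}}A(|x|,s)\,dx=\int_{\R^N}G(z)\,\bigl|(B_s+z)\setminus B_s\bigr|\,dz .
\]
The function $P$ is locally bounded, and $P(s)/|B_s|\to0$ as $s\to\infty$ by dominated convergence. Moreover
\[
\int_0^S|B_s|\,d\pi(s)\le\int_{B_S}g(V(|x|))\,dx .
\]
So the contribution of large $s$ in \eqref{absorb} can be absorbed on the left, and the left hand side is bounded independently of $S$. Since $u(x)\le g(V(|x|))$, we conclude that $u\in L^1(\R^N)$.

As $u$ is bounded, it satisfies \eqref{rellich}, and Theorem \ref{result2} gives (a).
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{optimal}

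For $N=1$ we take $u(x)=2+\cos x$ and $f(t)=\psi(1)(t-2)$.

For $N\ge2$ we construct a solution that is constant in $x_N$. Solutions of linear growth that are periodic in $x_N$ were found by Dancer \cite{D} for the Laplacian. Let $G$ be given by Lemma \ref{resolvent} with $\Lambda=1$, and put
\[
\bar G(y)=\int_\R G(y,x_N)\,dx_N\qquad\text{for }y\in\R^{N-1}\setminus\{0\}.
\]
This function is positive, integrable, radial and strictly decreasing. We write $\bar G=\int1_{B_r}\,d\bar\nu(r)$, where from now on balls are taken in $\R^{N-1}$ unless they are used for $u$. Let $\eta(y)=((1-|y|^2)^+)^3$ and $W=\bar G*\eta$. Then $W$ is positive, radial, bounded, integrable and of class $C^2$. We identify $W$ and $\eta$ with their radial profiles.

For $r>0$, and with $\bar y$ denoting the reflection of $y$ in $\{y_1=0\}$, we have
\[
W'(r)=\int_{\{y_1>0\}}\bigl[\bar G(re_1-y)-\bar G(re_1-\bar y)\bigr]\,\partial_1\eta(y)\,dy<0 .
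\]
By the divergence theorem we also have
\[
(N-1)W''(0)=\int_{\R^{N-1}}\bar G\,\Delta\eta\,dy=\int_0^\infty\Bigl(\int_{\partial B_r}\eta'(r)\,dS\Bigr)d\bar\nu(r)<0 .
\]
Hence $|\eta'|\le C|W'|$ on $[0,1]$, while $\eta=0$ on $[1,\infty)$. The relation $g(W(r))=\eta(r)$ therefore defines a Lipschitz function $g$ on $(0,W(0)]$ that vanishes near $0$. We extend it continuously to $[0,\infty)$, by a constant on $[W(0),\infty)$, and put $f(t)=g(t)-t$.

The function $u(x)=W(x_1,\dots,x_{N-1})$ satisfies $u=G*g(u)$, so it solves $(R')$ by Lemma \ref{resolvent}(ii). Its $L^2$ mass in the ball of radius $R$ in $\R^N$ is at most $2R\|W\|_2^2$. It attains its maximum along the whole $x_N$-axis, so neither (a) nor (b) holds. \qed

\end{document}
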